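\documentclass[prd,twocolumn,nofootinbib,amsmath,amssymb,floatfix]{revtex4-2}
\usepackage{hyperref}
\newcommand{\KK}{K^*\bar K}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{$X(2370)$ with a large $K^*\bar K$ width and no $K^*\bar K$ peak from overlapping Regge trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
BESIII identifies $X(2370)$ as a flavor singlet because it gives no peak in $J/\psi\to\gamma K^*(892)\bar K$. We show that a conventional meson with a large $\KK$ width can also give no peak, because the gluonic source is itself a singlet. For two radial trajectories with spacing $\mu^2$ and constant SU(3)-symmetric vertices, we derive the $\KK$ line shape for arbitrary mass splitting and singlet--octet mixing. The pole positions fix it up to normalization. Its peaks are of third order in $q=e^{-2\pi m\Gamma/\mu^2}\simeq0.135$, while those of nonstrange channels are of first order. A fit with a Breit--Wigner peak and a cubic background returns less than $3.8\%$ of the true $\KK$ strength, wherever the second trajectory lies, provided its $m\Gamma$ is not smaller. In a nonstrange channel the same fit returns $48\%$. Within this model, the BESIII limit of 2~MeV on the $\KK$ width relaxes to at least 25~MeV, which reaches the range expected for an excited $\eta$. A weaker suppression survives $20\%$ SU(3) breaking in the vertices and the irregular spacing of the observed states. The hidden wave can be detected through its phase.
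\end{abstract}

\maketitle

\section{Introduction}

Whether $X(2370)$ is a glueball now depends largely on one missing decay mode. The state was found in $J/\psi\to\gamma\eta'\pi^+\pi^-$ in 2011~\cite{BES11}, and its quantum numbers $J^{PC}=0^{-+}$ were established in 2024~\cite{BES24}. In 2026, BESIII reported it in $K_S^0K_S^0\pi^0$ and $\pi^0\pi^0\eta$, with a combined mass $m=2359^{+13}_{-14}$~MeV and width $\Gamma=170^{+44}_{-29}$~MeV~\cite{BES26a}.

BESIII then selected the $K^*(892)$ region of $K_S^0K_S^0\pi^0$ and fitted the mass spectrum with a Breit--Wigner peak and a cubic polynomial. No signal appeared, and the product branching fraction was limited to
\begin{equation}
\mathcal B(J/\psi\to\gamma X\to\gamma\KK\to\gamma K_S^0K_S^0\pi^0)<2.7\times10^{-6}
\label{limit}
\end{equation}
at 90\% confidence level~\cite{BES26b}. The Collaboration inferred $\Gamma(X\to\KK)<2$~MeV, far below the 15--200~MeV that it quotes for an excited $\eta$ or $\eta'$~\cite{Yu,Wang17}. Since generalized $G$ parity forbids a $0^{-+}$ flavor singlet to decay to $\KK$~\cite{Lipkin}, it concluded that $X(2370)$ is a singlet.

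Several studies have questioned the glueball assignment built on this result. Singlet hybrids and tetraquarks obey the same selection rule~\cite{Lu,Zhang}, and a radial node can reduce the coupling~\cite{Lu}. Molecular pictures have also been proposed~\cite{Ben,Khem}. Dong \textit{et al.} showed with a coupled-channel fit that the total $X(2370)\to K\bar K\pi$ yield is uncertain, so that Eq.~\eqref{limit} need not imply a small $\KK$ fraction~\cite{Dong}. Chen found evidence for a large octet component in other decay modes~\cite{Chen}, which is hard to reconcile with a singlet.

Our starting point is the work of Peng and Liu~\cite{PL}, who described the $J/\psi\to\gamma PPP$ spectra with interfering excited mesons. They suggested that $P$-wave suppression accounts for the missing $\KK$ signal, but did not calculate its size. The kinematic part of this effect is small. The photon $P$ wave is common to all decay modes of $X(2370)$. At the $\KK$ momentum $k=0.94$~GeV, the barrier factor $(kR)^2/[1+(kR)^2]$ is $0.89$ for $R=3~\mathrm{GeV}^{-1}$.

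These explanations either make the $\KK$ signal of the pole small or question the yield with which it is compared. Here we show that Eq.~\eqref{limit} itself can understate the pole strength by more than a factor of 26. We use the spectroscopy adopted in Ref.~\cite{PL} and fit no couplings or phases. The singlet source feeds the nonstrange and strange mesons so that their $\KK$ amplitudes cancel on average. What remains has a rotating phase and an almost constant modulus.

Two ingredients are borrowed. Summing a tower of broad resonances is standard in models of quark--hadron duality~\cite{BSZ} and of form factors~\cite{BKK}. The restoration of a symmetry by overlapping levels is known for isospin in compound nuclei~\cite{HRW}. To our knowledge, the line shape, the third-order suppression of its peaks, and the resulting bound on the fitted yield are new.

Section~\ref{spec} specifies the spectrum and the model. Section~\ref{main} gives the line shape and the bound. Section~\ref{other} treats departures from the model and the interference with other $PPP$ modes, and Sec.~\ref{sum} summarizes. The derivations are in the appendices.

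\section{Pseudoscalar meson spectroscopy and the flavor of the source}\label{spec}

Reference~\cite{Wang17} arranges the excited isoscalar pseudoscalars on two radial trajectories, listed in Table~\ref{states}. In this scheme $X(2370)$ is $\eta(5S)$ and $X(2500)$ is $\eta'(5S)$. The spacing in squared mass is $\mu^2=1.25\pm0.15~\mathrm{GeV}^2$~\cite{Wang20}. The overlap of successive states is measured by
\begin{equation}
a=\frac{2\pi m\Gamma}{\mu^2},\qquad q=e^{-a}.
\end{equation}
The central values give $a=2.02$. We use $a=2$ and $q=0.135$ in the numerical results for regular trajectories.

\begin{table}[b]
\caption{The two trajectories, with $m_j^2$ and $m_j\Gamma_j$ in GeV$^2$. The inputs are the central values collected in Ref.~\cite{PL}, except for $X(2370)$~\cite{BES26a}. The last column is defined in Eq.~\eqref{kappa}.}
\label{states}
\begin{ruledtabular}
\begin{tabular}{lccc}
State & $m_j^2$ & $m_j\Gamma_j$ & $\kappa_j$\\
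\colrule
$\eta(1295)$ & 1.674 & 0.071 & $0.025+0.203i$\\
$\eta(1760)$ & 3.066 & 0.420 & $0.095+0.290i$\\
$X(2100)$ & 4.203 & 0.513 & $0.272+0.406i$\\
$X(2370)$ & 5.565 & 0.401 & $1$\\
\colrule
$\eta(1475)$ & 2.179 & 0.142 & $0.037+0.231i$\\
$X(1835)$ & 3.400 & 0.354 & $0.115+0.330i$\\
$\eta(2225)$ & 4.933 & 0.411 & $0.615+0.479i$\\
$X(2500)$ & 6.101 & 0.568 & $0.634-0.351i$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Let $|n\rangle=(u\bar u+d\bar d)/\sqrt2$ and $|s\rangle=s\bar s$. The singlet and octet states are
\begin{equation}
|1\rangle=\sqrt{\tfrac23}|n\rangle+\sqrt{\tfrac13}|s\rangle,\quad
|8\rangle=\sqrt{\tfrac13}|n\rangle-\sqrt{\tfrac23}|s\rangle .
\end{equation}
When the photon is radiated by the charm quarks, the light hadrons come from gluons, and the source couples to $|1\rangle$. The $\KK$ channel couples only to $|8\rangle$. The two flavors therefore contribute with opposite signs,
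\begin{equation}
\langle8|n\rangle\langle n|1\rangle=-\langle8|s\rangle\langle s|1\rangle=\sqrt2/3 .
\label{signs}
\end{equation}

Our model consists of three assumptions.

(i) For each flavor $f=n,s$ there are bare poles at $s=M_f^2+j\mu^2-i\omega_f$, where $s$ is the squared hadronic mass. The masses $M_f$ and the width terms $\omega_f\ge0$ are arbitrary, so SU(3) breaking in the spectrum is kept to all orders. As usual in duality models, $j$ runs over all integers.

(ii) The production vertex $\beta$ and the $\KK$ vertex $g$ are independent of $j$, including their signs, and are SU(3) symmetric. This symmetry also forbids direct $\KK$ production. It is the symmetry on which the BESIII argument rests.

(iii) The anomaly and rescattering mix the bare states through a constant self-energy
\begin{equation}
\Sigma=\Sigma_1|1\rangle\langle1|+\Sigma_8|8\rangle\langle8|,\qquad \im\Sigma_{1,8}\le0 .
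\end{equation}
The complex numbers $\Sigma_{1,8}$ are otherwise arbitrary. Ideal mixing is the case $\Sigma=0$.

Smooth phase-space and barrier factors are divided out throughout. Section~\ref{other} relaxes (i) and (ii).

\section{Reanalysis of the $J/\psi\to\gamma K^*\bar K$ process with two Regge trajectories}\label{main}

\subsection{Line shape}

The propagator summed over one trajectory is
\begin{equation}
G_f(s)=\frac{\pi}{\mu^2}\cot\frac{\pi(s-M_f^2+i\omega_f)}{\mu^2}.
\label{G}
\end{equation}
With $G=G_n|n\rangle\langle n|+G_s|s\rangle\langle s|$, the amplitude is
\begin{equation}
\mathcal A=\beta g\,\langle8|(G^{-1}-\Sigma)^{-1}|1\rangle .
\label{amp}
\end{equation}
Let $X(2370)$ be a simple pole of $\mathcal A$ at $s_X=m^2-im\Gamma$, with residue $c$. We call
\begin{equation}
Y=|c|^2/(m\Gamma)^2
\end{equation}
its true strength. This is the height of the peak that the pole would give alone. It is proportional to the product branching fraction in Eq.~\eqref{limit}.

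Let $m'^2-im'\Gamma'$ be any pole on the other physical trajectory, and define
\begin{align}
w&=e^{i\theta},\qquad \theta=2\pi(s-m^2)/\mu^2,\nonumber\\
p&=\exp\left[-\frac{2\pi}{\mu^2}\left(m'\Gamma'+i(m'^2-m^2)\right)\right].
\end{align}
Appendix~\ref{appA} shows that, for every choice of the parameters in (i)--(iii),
\begin{equation}
|\mathcal A|^2=\frac{a^2Y}{4}|F|^2,\qquad
F=\frac{2(q-p)\,w}{(1-qw)(1-pw)} .
\label{shape}
\end{equation}
The mixing and the rescattering enter only through the pole positions and the normalization. The line shape is thus the same whatever flavor composition $\Sigma$ gives to $X(2370)$.

For comparison, consider a nonstrange channel such as $a_0(980)\pi$, with ideal mixing and $X(2370)$ on the $n$ trajectory. Only $G_n$ contributes. In the same normalization, $F$ is replaced by
\begin{equation}
F_0=C(qw),\qquad C(x)=\frac{1+x}{1-x}.
\label{F0}
\end{equation}

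The two amplitudes expand as
\begin{align}
F_0&=1+2qw+2q^2w^2+\cdots,\nonumber\\
F&=2(q-p)w+2(q^2-p^2)w^2+\cdots .
\end{align}
In $F_0$ the first oscillating term interferes with the constant and produces visible peaks. In $F$ the constant has been removed by Eq.~\eqref{signs}, and the leading term has constant modulus. Peaks arise only when this term interferes with the next one.

To quantify this, write $|F|^2=\sum_kh_kw^k$ and $|F_0|^2=\sum_kh_k^0w^k$. A peak centered at $s=m^2$ is carried by the real parts of these coefficients. From now on we assume $m'\Gamma'\ge m\Gamma$, that is, $|p|\le q$. Both $X(2500)$ and $\eta(2225)$ satisfy this condition. Appendix~\ref{appB} proves that, for $k\ge1$,
\begin{gather}
h_k^0=2q^k\,\frac{1+q^2}{1-q^2},\qquad |h_k|\le\frac{16q^{k+2}}{1-q^2},\label{hk}\\
0\le\re h_1\le\frac{8q^3(1+q^4)}{(1-q^2)^2}.\label{h1}
\end{gather}
At equal true strength, the leading peak signals therefore obey
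\begin{equation}
0\le\frac{\re h_1}{h_1^0}\le4e^{-2a}\coth2a ,
\label{ratio}
\end{equation}
for every position of the second trajectory.

The bound is $0.073$ at $a=2$. It is nearly sharp, since $p=\pm iq$ gives $0.072$. Varying $\Gamma$ and $\mu^2$ together over their quoted ranges gives $1.49\le a\le2.89$, and the bound then varies from $0.20$ to $0.012$. For $\eta(1475)$ one has only $a=0.7$. No such suppression is expected there, in agreement with its prominent $\KK$ signal.

\subsection{The yield returned by a local fit}

We now apply the BESIII procedure, in idealized form, to these line shapes. The intensity is fitted by unweighted least squares with
\begin{equation}
V\,L(\theta)+(\text{cubic polynomial in }s),\quad L=\frac1{1+\theta^2/a^2},
\label{fit}
\end{equation}
over $|\theta|\le3\pi$. This range is 1.92--2.73~GeV, close to the 1.95--2.75~GeV used for $K_S^0K_S^0\pi^0$ in Ref.~\cite{BES26a}. An isolated resonance would give $V=Y$.

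The fit is linear in the intensity, so
\begin{equation}
\frac VY=\frac{a^2}{2}\sum_{k\ge1}f_k\re h_k ,
\label{V}
\end{equation}
where $f_k$ is the value of $V$ returned for $\cos k\theta$. For $a=2$, Appendix~\ref{appC} gives
\begin{gather}
0.819<f_1<0.827,\qquad 0.276<f_2<0.278,\nonumber\\
|f_k|<0.031\quad(k\ge3).\label{fk}
\end{gather}
Equations~\eqref{hk} and \eqref{h1} give $0\le\re h_1<0.0206$, $|h_2|<0.0055$, and $\sum_{k\ge3}|h_k|<0.0009$. Inserting these in Eq.~\eqref{V}, we obtain our main result,
\begin{equation}
-0.004<\frac{V}{Y}<0.038\qquad(\KK).
\label{result}
\end{equation}
The same sum with $h_k^0$ gives
\begin{equation}
0.48<\frac{V}{Y}<0.49\qquad(\text{nonstrange}).
\label{result0}
\end{equation}
Particular cases are listed in Table~\ref{yields}.

\begin{table}[t]
\caption{Fraction of the true $X(2370)$ strength returned by the fit in Eq.~\eqref{fit}, for $a=2$. The partner fixes the second trajectory, and $\epsilon$ is the vertex breaking defined in Sec.~\ref{eps}.}
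\label{yields}
\begin{ruledtabular}
\begin{tabular}{llc}
Channel & Partner & $V/Y$\\
\colrule
Nonstrange & -- & $0.48$\\
$\KK$ & any with $m'\Gamma'\ge m\Gamma$ & $-0.004$ to $0.038$\\
$\KK$ & $X(2500)$ & $0.021$\\
$\KK$ & $\eta(2225)$ & $0.007$\\
$\KK$ & $X(2500)$, $|\epsilon|\le0.1$ & $-0.05$ to $0.09$\\
$\KK$ & $X(2500)$, $|\epsilon|\le0.2$ & $-0.12$ to $0.15$\\
\end{tabular}
\end{ruledtabular}
\end{table}

By Eq.~\eqref{result}, every true product branching fraction up to $7\times10^{-5}$ gives a fitted value below the limit in Eq.~\eqref{limit}. This is more than twice the whole $X(2370)\to K_S^0K_S^0\pi^0$ signal, $2.7\times10^{-5}$~\cite{BES26b}.

With the production rate assumed by BESIII, the limit of 2~MeV on the $\KK$ width becomes at least 50~MeV. If that rate is also corrected upward according to Eq.~\eqref{result0}, the limit becomes at least 25~MeV. Both values exceed the lower end of the quark-model range of 15--200~MeV. The null result therefore does not exclude an ordinary $\eta(5S)$ with an unsuppressed $\KK$ decay.

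These statements concern the pseudoscalar $\KK$ wave. The axial-vector waves considered in Ref.~\cite{PL} add incoherently after angular integration. Other isobars that leak into the $K^*$ window contribute under any flavor hypothesis, and we have not modeled them.

\section{Departures from the model and other $PPP$ decay modes}\label{other}

In this section we take ideal mixing, for which Eq.~\eqref{shape} reads $F=C(qw)-C(pw)$.

\subsection{SU(3) breaking in the vertices}\label{eps}

Let the strange residues differ in size from the nonstrange ones by a real factor $1-\epsilon$. Then
\begin{equation}
F=\epsilon+2\sum_{l\ge1}\left[q^l-(1-\epsilon)p^l\right]w^l .
\label{Feps}
\end{equation}
The constant term reappears, and the peaks return at order $\epsilon q$. For the partner $X(2500)$, Eq.~\eqref{V} gives
\begin{equation}
V/Y\simeq0.021+0.63\,\epsilon-0.17\,\epsilon^2 .
\label{Veps}
\end{equation}
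This is the dominant correction once $|\epsilon|$ exceeds a few percent. Even for $|\epsilon|=0.2$, however, the fit understates the strength by a factor of about seven or more.

We have not calculated $\epsilon$. It is the SU(3) violation of the energy-averaged amplitude for two gluons to become $\KK$. The decay $\eta_c\to K\bar K\pi$ probes a similar amplitude at 2.98~GeV and proceeds almost entirely through scalar isobars~\cite{BaBar}. This suggests, but does not prove, that $\epsilon$ is small.

The constant sign in assumption (ii) also matters. If the residues alternated along each trajectory, the constant term would vanish in every channel, and $\KK$ would not be singled out.

\subsection{Curved trajectories and the observed states}

Equal slopes and constant widths are not essential. Take $F=C(\zeta_n)-C(\zeta_s)$ with $\zeta_f=e^{2\pi i\alpha_f(s)}$ and arbitrary complex trajectories $\alpha_f$. Then
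\begin{equation}
|F|^2=\frac{4|\zeta_n-\zeta_s|^2}{|1-\zeta_n|^2\,|1-\zeta_s|^2}.
\end{equation}
The numerator depends only on $\im\alpha_f$ and $\re(\alpha_n-\alpha_s)$, so it does not oscillate from level to level when the trajectories are smooth and nearly parallel. The departure from this envelope is again of third order in $\max_f|\zeta_f|$.

We can also drop the infinite trajectories and keep only the eight states of Table~\ref{states}. Treating the first four as $n$ and the last four as $s$, we have
\begin{equation}
\mathcal A=c\sum_j\frac{\sigma_j}{s-m_j^2+im_j\Gamma_j},
\end{equation}
with $\sigma_j=+1$ and $-1$, respectively.

As in Ref.~\cite{Bukin}, we expand the intensity in partial fractions. Its residue at $s_X$ is $c\,[\mathcal A(s_X^*)]^*$. The $X(2370)$ term of the expansion is therefore
\begin{equation}
Y\,\frac{\re\kappa+t\im\kappa}{1+t^2},\qquad t=\frac{s-m^2}{m\Gamma},
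\end{equation}
where $\kappa=\sum_j\sigma_j\kappa_j$ and
\begin{equation}
\kappa_j=\frac{2im\Gamma}{m^2-m_j^2+i(m\Gamma+m_j\Gamma_j)} .
\label{kappa}
\end{equation}
An isolated resonance has $\kappa=1$. Unlike $V/Y$, this measure involves no fit. The entries of Table~\ref{states} give
\begin{align}
\kappa&=-0.01+0.21i&&(\KK),\nonumber\\
\kappa&=1.39+0.90i&&(\text{nonstrange}),
\end{align}
where the second sum includes only the $n$ states.

The observed poles thus also erase the $\KK$ peak while keeping the nonstrange one. The nearly exact zero of $\re\kappa$ is accidental. Adding a $6S$ pair, shifted by $\mu^2$ from the $5S$ pair, gives $\re\kappa=0.09$. Raising instead the $X(2500)$ mass by its systematic error of 0.1~GeV gives $\re\kappa=0.24$. For the irregular spectrum, residual structures of $10$--$25\%$ of $Y$ should be expected, larger than in Eq.~\eqref{result}.

Such irregularity is needed in any complete description. A regular trajectory gives equal nonstrange peaks near 2.08 and 2.61~GeV. The $\eta'\pi^+\pi^-$ spectrum does contain $X(2120)$ and $X(2600)$~\cite{PL}, but no second peak is reported below $\eta_c$ and above $X(2370)$ in $\pi^0\pi^0\eta$ or $K_S^0K_S^0\pi^0$~\cite{BES26b}.

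\subsection{Interference with $a_0\pi$ and $K_0^*(1430)\bar K$}

The hidden wave is not small, and it can be searched for in two ways.

First, it gives a pseudoscalar $\KK$ continuum with mean intensity $a^2Yh_0/4$. This equals $0.14\,Y$ for the partner $X(2500)$. A partial-wave limit on the whole $0^{-+}$ intensity would therefore bound $Y$ in this model. We have not compared this continuum with the measured spectrum, which also contains other spins.

Second, its phase rotates. The $a_0\pi$ amplitude is proportional to $C(qw)$, and the $K_0^*(1430)\bar K$ amplitude to $C(qw)+C(pw)$. Both functions have positive real parts on $|w|=1$, so their phases do not wind. In contrast, $F$ has one simple zero and no pole in $|w|\le1$. The $\KK$ phase relative to either scalar mode therefore advances by exactly $2\pi$ in each interval $\mu^2$.

The interference term $FF_0^*=2(q-p)w+O(q^2)$ is of first order in $q$, like the visible nonstrange peaks. It should appear as an oscillating forward--backward asymmetry in the $K\pi$ helicity angle across the $K^*$ band. A singlet resonance with symmetric vertices contributes no such term.

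\section{Summary}\label{sum}

The flavor-singlet assignment of $X(2370)$ rests on the absence of a $\KK$ peak in radiative $J/\psi$ decay. Peng and Liu argued that this absence may have another origin~\cite{PL}. We have derived a quantitative one from the same meson spectroscopy, and it requires no suppression of the decay.

For two overlapping trajectories fed by a singlet source, the $\KK$ line shape is Eq.~\eqref{shape} for any mass splitting and any singlet--octet mixing. Its leading peak signal is smaller than that of a nonstrange channel by the factor in Eq.~\eqref{ratio}. At the measured width, a local fit returns less than $3.8\%$ of the true strength, and the limit on the $\KK$ width relaxes from 2~MeV to at least 25~MeV.

These bounds are exact under the stated assumptions and for the idealized fit. In the cases examined, vertex breaking and irregular poles reduce the suppression to a factor of roughly four to ten.

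We have not fitted the BESIII data, and we have not addressed the production rate or the limits on $\gamma\omega$ and $\gamma\phi$. Our result does not show that $X(2370)$ is a $q\bar q$ state. It shows that the missing peak can reflect the flavor of the source, so that it does not establish the flavor of the resonance. Measuring the intensity and phase of the pseudoscalar $\KK$ wave would test this explanation.

\section*{Data availability}

No data were generated. All numbers follow from the cited inputs and the formulas given here.

\appendix

\section{Line shape for arbitrary mixing}\label{appA}

Set $\nu=\pi/\mu^2$ and $\zeta_f=\exp[2\pi i(s-M_f^2+i\omega_f)/\mu^2]$. Equation~\eqref{G} becomes $G_f=-i\nu C(\zeta_f)$.

Since $\langle8|\Sigma|1\rangle=0$, inverting the $2\times2$ matrix in the singlet--octet basis and using Eq.~\eqref{signs} gives
\begin{align}
\langle8|(G^{-1}-\Sigma)^{-1}|1\rangle
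&=-\frac{\langle8|G^{-1}|1\rangle}{\det(G^{-1}-\Sigma)}\nonumber\\
&=\frac{\sqrt2}{3}\,\frac{G_n-G_s}{\det(1-G\Sigma)} .
\end{align}
Let $Z=\operatorname{diag}(\zeta_n,\zeta_s)$ in the flavor basis, and let $\Omega=(1-i\nu\Sigma)(1+i\nu\Sigma)^{-1}$. The condition $\im\Sigma_{1,8}\le0$ ensures that the inverse exists and that $\|\Omega\|\le1$. Direct substitution gives
\begin{align}
G_n-G_s&=-2i\nu\,\frac{\zeta_n-\zeta_s}{\det(1-Z)},\\
1-G\Sigma&=(1-Z)^{-1}(1-Z\Omega)(1+i\nu\Sigma).
\end{align}
The factors $\det(1-Z)$ cancel, leaving
\begin{equation}
\mathcal A=-\frac{2\sqrt2\,i\nu\beta g}{3\det(1+i\nu\Sigma)}\,
\frac{\zeta_n-\zeta_s}{\det(1-Z\Omega)} .
\end{equation}

The trajectories are parallel, so $Z=wZ_0$ with a constant matrix $Z_0$. If $Q_1$ and $Q_2$ are the eigenvalues of $Z_0\Omega$, then
\begin{equation}
\mathcal A=\frac{Nw}{(1-Q_1w)(1-Q_2w)}
\end{equation}
with a constant $N$. The physical poles lie at $w=1/Q_{1,2}$. Evaluating $w$ at $m^2-im\Gamma$ and at $m'^2-im'\Gamma'$ identifies $Q_1=q$ and $Q_2=p$.

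Near $s_X$ we have $1-qw\simeq-2\pi i(s-s_X)/\mu^2$ and $w/(1-pw)\simeq1/(q-p)$. Hence
\begin{equation}
c=\frac{i\mu^2N}{2\pi(q-p)},\qquad Y=\frac{|N|^2}{a^2|q-p|^2},
\end{equation}
which proves Eq.~\eqref{shape}. Both $F$ and $F_0$ have the pole term $2/(1-qw)$, so they correspond to the same $Y$.

\section{Fourier coefficients}\label{appB}

From $F_0=1+2\sum_{l\ge1}q^lw^l$, we obtain $h_k^0=2q^k+4\sum_{l\ge1}q^{2l+k}$ for $k\ge1$. This is the first relation in Eq.~\eqref{hk}. Similarly, for $k\ge0$,
\begin{equation}
h_k=4\sum_{l\ge1}(q^{l+k}-p^{l+k})(q^l-p^{*l}).
\label{series}
\end{equation}
For $|p|\le q$ each term of the sum is at most $4q^{2l+k}$ in modulus, which gives the second relation.

For $k=1$, summing the geometric series yields
\begin{align}
h_1&=\frac{4q^2(q-p^*)}{(1-q^2)(1-qp^*)}-\frac{4p^2(q-p^*)}{(1-qp)(1-|p|^2)}\nonumber\\
&=\frac{4|q-p|^2\,[\,q+p-qp(q+p^*)\,]}{(1-q^2)(1-|p|^2)\,|1-qp|^2}.
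\label{h1exact}
\end{align}
Write $|p|=q\rho$ and $\re p=qu$, so that $u^2\le\rho^2\le1$. The real part of the square bracket is $q[1+u-q^2(u+\rho^2)]$. It lies between $q(1+u)(1-q^2)\ge0$ and $q(1+u)(1-q^2u)$. In addition,
\begin{gather}
|q-p|^2\le2q^2(1-u),\qquad 1-|p|^2\ge1-q^2,\nonumber\\
|1-qp|\ge1-q^2u .
\end{gather}
It follows that
\begin{equation}
0\le\re h_1\le\frac{8q^3}{(1-q^2)^2}\,\frac{1-u^2}{1-q^2u}.
\end{equation}
The last fraction is at most $1+q^4$, because the quadratic $u^2-(1+q^4)q^2u+q^4$ has negative discriminant for $q<1$. This proves Eq.~\eqref{h1}, and division by $h_1^0$ gives Eq.~\eqref{ratio}. For $p=\pm iq$, Eq.~\eqref{h1exact} gives $\re h_1/h_1^0=4q^2/[(1+q^2)(1+q^4)]$.

For the partner $X(2500)$, one has $p=-0.0519-0.0249i$, $h_0=0.144$, $\re h_1=0.0121$, and $\re h_2=0.0019$. For $\eta(2225)$, one has $p=-0.1267-0.0045i$, $\re h_1=0.0024$, and $\re h_2=0.0047$.

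With vertex breaking, Eq.~\eqref{Feps} gives, for $k\ge1$,
\begin{align}
h_k={}&2\epsilon\,[q^k-(1-\epsilon)p^k]\nonumber\\
&+4\sum_{l\ge1}[q^{l+k}-(1-\epsilon)p^{l+k}][q^l-(1-\epsilon)p^{*l}].
\end{align}
For $X(2500)$ this yields
\begin{align}
\re h_1&=0.0121+0.373\,\epsilon-0.104\,\epsilon^2,\nonumber\\
\re h_2&=0.0019+0.032\,\epsilon+0.004\,\epsilon^2 ,
\end{align}
from which Eq.~\eqref{Veps} follows.

\section{Response of the local fit}\label{appC}

Let $\langle\cdot\rangle$ be the average over $|\theta|\le3\pi$, and let $P_2$ be the second Legendre polynomial with argument $\theta/3\pi$. Since $L$ is even, its component orthogonal to all cubic polynomials is
\begin{equation}
L_\perp=L-\langle L\rangle-5\langle LP_2\rangle P_2 .
\end{equation}
For an intensity $I$, the least-squares solution is $V=\langle IL_\perp\rangle/\langle L_\perp^2\rangle$. Constants and sine terms drop out, which gives Eq.~\eqref{V} with $f_k=\langle L_\perp\cos k\theta\rangle/\langle L_\perp^2\rangle$.

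For $a=2$, put $T=3\pi/2$. Elementary integration gives
\begin{align}
\langle L\rangle&=T^{-1}\arctan T=0.28896,\nonumber\\
\langle L^2\rangle&=\tfrac12\left[\langle L\rangle+(1+T^2)^{-1}\right]=0.16603,\nonumber\\
\langle LP_2\rangle&=\frac{3(1-\langle L\rangle)}{2T^2}-\frac{\langle L\rangle}2=-0.09645,\nonumber\\
\langle L_\perp^2\rangle&=\langle L^2\rangle-\langle L\rangle^2-5\langle LP_2\rangle^2=0.03601,\nonumber\\
\langle P_2\cos k\theta\rangle&=(-1)^k/(3\pi^2k^2).
\end{align}
For the remaining average, let $\ell(t)=1/(1+t^2)$ and
\begin{equation}
J_k[\varphi]=\int_0^\infty\varphi(T+y)\cos2ky\,dy .
\end{equation}
Using $\int_0^\infty\ell(t)\cos2kt\,dt=\frac\pi2e^{-2k}$ and $2kT=3\pi k$, we find
\begin{equation}
\langle L\cos k\theta\rangle=\tfrac13e^{-2k}-(-1)^kJ_k[\ell]/T .
\end{equation}

Two integrations by parts give, for $\varphi=\ell$ or $\ell''$,
\begin{equation}
J_k[\varphi]=\frac1{4k^2}\int_0^\infty(1-\cos2ky)\,\varphi''(T+y)\,dy .
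\end{equation}
Thus $4k^2J_k[\ell]=|\ell'(T)|-J_k[\ell'']$. Since $\ell''''>0$ for $t\ge T$, we also have $0\le J_k[\ell'']\le|\ell'''(T)|/(2k^2)$. With $|\ell'(T)|=0.01750$ and $|\ell'''(T)|=0.00827$, this gives $0.00334<k^2J_k[\ell]<0.00438$. Collecting terms,
\begin{equation}
f_k=\frac{\frac13e^{-2k}+(-1)^kb_k/k^2}{\langle L_\perp^2\rangle},\qquad 0.01535<b_k<0.01559,
\end{equation}
which implies Eq.~\eqref{fk}.

\end{document}
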